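# Finite height representations and weak (φ, Ĝ)-modules for an arbitrary lift of Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozeki determined the Galois representations attached to weak (φ, Ĝ)-modules, and Gao determined all representations of finite E-height. Both theorems concern the Frobenius lift φ(u) = uᵖ. We determine exactly for which Frobenius lifts finite height implies potential semistability. For all these lifts we classify the finite height representations and the weak (φ, Ĝ)-modules. The theorems of Ozeki and Gao are special cases and are not used in the proofs.

## 1. Introduction

### Setting

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$ with Frobenius $\sigma$, and let $K_0=W[1/p]$. Let $K/K_0$ be totally ramified of degree $e$, with uniformizer $\pi$ and Eisenstein polynomial $E$. Write $\mathbf C$ for the completion of $\overline K$, $A_{\inf}=W(\mathcal O_{\mathbf C}^\flat)$, $I_K$ for the inertia group, and $\chi$ for the cyclotomic character (of Hodge–Tate weight 1).

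Put $\mathfrak S=W[[u]]$. Fix **any** $f\in u\mathfrak S$ with $f\equiv u^p \pmod p$, and extend $\sigma$ to $\mathfrak S$ by $\varphi(u)=f$. Write
$$f=u^sh,\qquad h(0)\ne0,\qquad 1\le s\le p .$$
Choose $\pi_0=\pi$ and $\pi_n$ with $f^{\sigma^{-n}}(\pi_n)=\pi_{n-1}$. Then $K_n=K(\pi_n)$ is totally ramified of degree $p^n$ over $K$, with uniformizer $\pi_n$. Put $K_\infty=\bigcup K_n$ and $G_\infty=G_{K_\infty}$. These choices give a $\varphi$-equivariant embedding $\mathfrak S\subset A_{\inf}$ (see §2).

A *Kisin module* is a finite free $\mathfrak S$-module $\mathfrak M$ with an isomorphism $\varphi^*\mathfrak M[1/E]\simeq\mathfrak M[1/E]$. It has *height $\le w$* if $E^w\mathfrak M\subset\varphi^*\mathfrak M\subset\mathfrak M$. Put $T(\mathfrak M)=(\mathfrak M\otimes W(\mathbf C^\flat))^{\varphi=1}$. A $p$-adic representation $V$ of $G_K$ has *finite height* if $V|_{G_\infty}\simeq T(\mathfrak M)[1/p]$ for some $\mathfrak M$.

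Let $\mathcal O$ be the ring of analytic functions on the open unit disc over $K_0$, and let $\lambda=\prod_{n\ge0}\varphi^n(E/E(0))\in\mathcal O$. A *coefficient ring* is a $\varphi$- and $G_K$-stable subring $\mathcal B\subset B^+_{\rm cris}$ that contains $\mathcal O[1/\varphi(\lambda)]$ and, if $s=p$, all the elements $\log(gu/u)$. Examples are $B_{\rm cris}^+$ and, for $f=u^p$, Liu's ring $\mathcal R_K$ [Li, Oz1].

A *weak $(\varphi,\hat G)$-module over $\mathcal B$* is a Kisin module $\mathfrak M$ with a semilinear $G_K$-action on $(\mathcal B\cap A_{\inf})\otimes_{\varphi,\mathfrak S}\mathfrak M$ such that $G_\infty$ fixes $1\otimes\mathfrak M$. After extension of scalars to $W(\mathbf C^\flat)$, the action must be continuous for the weak topology and commute with $\varphi$. Then $G_K$ acts on $T(\mathfrak M)$. For $f=u^p$, $\mathcal B=\mathcal R_K$ and height $\le w$, these are Liu's weak $(\varphi,\hat G)$-modules, and his functor $\hat T$ is the dual of $T$.

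### Previous results

Suppose first that $f=u^p$. Let $p^{m_0}$ and $p^m$ be the numbers of $p$-power roots of unity in $K$ and in $K^{\rm ur}$.

* Ozeki [Oz1] proved that weak $(\varphi,\hat G)$-modules over $\mathcal R_K$ classify the lattices in those $V$ whose restriction to $G_{K_{m_0}}$ extends to a semistable representation of $G_K$ (with weights bounded by the height).
* Gao [Ga] proved that $V$ has finite height if and only if its restriction to $G_{K_m}$ extends to a semistable representation of $G_K$. An earlier argument of Caruso [Ca] had a gap. Mondal [Mo] deduced potential semistability in a relative setting, again for the standard Frobenius lift.

For polynomials $f\in\mathbb Z_p[u]$, Cais and Liu [CL] proved that crystalline representations have finite height. They point out that their theory lacks a differential operator. Ozeki [Oz2] classified lattices in crystalline representations of weights in $[0,w]$ by modules satisfying an extra condition on the Galois action. He assumes that $v_p(f'(0))>\max(w,1)$ and that no $\varphi^n(f/u)$ is a power of $E$. Du and Liu [DL2] proved overconvergence for iterate towers when $k$ is finite. I know of no earlier analogue of the two theorems above for general $f$.

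### New results

Call $(f,E)$ **exceptional** if $\varphi^j(h)\in E^a\mathfrak S^\times$ for some $j\ge0$ and $a\ge1$. This never happens for $s=p$, and for each $f$ it happens for at most one $E$ of each degree. For $s=1$ it is, up to units, the case excluded in [CL, Oz2]. The pairs with $f=u^sE$ and $e=p-s$ are exceptional for every $s<p$.

For an unramified Galois extension $K'/K$, let $L(K')$ be the largest subextension $L$ of $K_\infty/K$ such that $LK'/K$ is Galois. Put $L^\natural=L(K^{\rm ur})$.

**Theorem A.** *The following are equivalent:*

1. *$(f,E)$ is not exceptional.*
2. *Every finite height representation of $G_K$ is potentially semistable.*
3. *Every finite height representation of $G_K$ is Hodge–Tate.*
4. *$L^\natural/K$ is finite.*

By a **$*$-representation** we mean a crystalline representation if $s<p$, and a semistable one if $s=p$.

Put $\Delta={\rm Gal}(L^\natural K^{\rm ur}/K^{\rm ur})$. Then ${\rm Gal}(L^\natural K^{\rm ur}/K)=\Delta\rtimes G_k$, where $G_k$ is the subgroup fixing $L^\natural$. Thus $G_K$ acts on $\Delta$ through $G_k$, and the first coordinate is a cocycle $\kappa:G_K\to\Delta$.

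**Theorem B.** *Suppose $(f,E)$ is not exceptional.*

1. *$V$ has finite height if and only if $V|_{G_{L^\natural}}$ extends to a $*$-representation of $G_K$.*
2. *Consider the representations of $\Delta\rtimes G_K$ whose restriction to the factor $G_K$ is a $*$-representation. Pullback along $g\mapsto(\kappa(g),g)$ is a tensor equivalence from these to the finite height representations of $G_K$.*

**Theorem C.** *Suppose $(f,E)$ is not exceptional. Let $\mathcal B$ be any coefficient ring, and put $K'=K\cdot(\mathcal B\cap K_0^{\rm ur})$. Then $T$ is an equivalence from weak $(\varphi,\hat G)$-modules over $\mathcal B$ to $G_K$-stable lattices in those $V$ whose restriction to $G_{L(K')}$ extends to a $*$-representation of $G_K$. Height $\le w$ corresponds to $V^\vee$ having Hodge–Tate weights in $[0,w]$.*

For $f=u^p$ we have $L(K)=K_{m_0}$, $L^\natural=K_m$ and $\Delta=\mu_{p^m}$ (§8). So Theorem C with $\mathcal B=\mathcal R_K$ is the main theorem of [Oz1], Theorem B(1) is Gao's theorem, and Theorem B(2) refines it. Other lifts behave differently.

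**Corollary D.** *Let $p$ be odd and let $f=u^p+pu^s$, where $1\le s<p$ and $p-1\nmid e+s-1$. (For every $K$, one of $s=1,2$ qualifies.) Then a representation of $G_K$ has finite height if and only if it is crystalline. Over any coefficient ring, weak $(\varphi,\hat G)$-modules are equivalent to lattices in crystalline representations.*

We do not classify finite height representations in the exceptional case.

The plan of constructing a connection and extending it over the disc follows [Ca, Ga]. Gao's connection comes from the Lie algebra of the Galois closure of $K_\infty$, which is not available for general $f$. We instead differentiate the Galois action with respect to $u$ (§§3–4). We then control the poles of the connection by the dynamics of $f$ (§5).

## 2. Preliminaries

### The embedding

Let $\bar u=(\pi_n \bmod p)_n\in\mathcal O^\flat_{\mathbf C}$. As in [CL, §2], the map $x\mapsto\varphi^{-1}(f(x))$ is a $p$-adic contraction on the lifts of $\bar u$ to $A_{\inf}$. We identify $u$ with its fixed point. Then $\theta\varphi^{-n}(u)=\pi_n$, the element $E$ generates $\ker\theta$, and the stabilizer of $u$ is $G_\infty$. By tilting, $G_\infty=G_{k((\bar u))}$, and $k((\bar u))^{\rm sep}$ is dense in $\mathbf C^\flat$.

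Let $\mathcal O_{\mathcal E}$ be the $p$-adic completion of $\mathfrak S[1/u]$, and let $\mathcal E=\mathcal O_{\mathcal E}[1/p]$. We freely use Fontaine's equivalence between étale $\varphi$-modules and Galois representations. Put $q=[\epsilon]$, $\mu=q-1$, $\mu_1=\varphi^{-1}(\mu)$ and $t=\log q$, where $\epsilon$ is a compatible system of primitive $p$-power roots of unity. Bases are row vectors, and a prime on a function means $d/du$.

### Results we use

**(F1) Perfect period rings** ([FF, Ch. 1], [Ke, §2]). For $r>0$, the norm $|\sum p^i[x_i]|_r=\max p^{-i}|x_i|^r$ is multiplicative. For a compact interval $I\subset(0,\infty)$, let $B^I$ be the completion of $A_{\inf}[1/p,1/[\bar u]]$ for $|\cdot|_I=\max_{r\in I}|\cdot|_r$. The group $G_K$ acts continuously and isometrically, and $\varphi:B^I\to B^{I/p}$ is an isometric isomorphism. Restriction maps are injective, and sections glue along intervals that meet.

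Put $\widetilde{\mathcal R}=\bigcup_r\varprojlim_{I\subset(0,r]}B^I$. It contains the field $\widetilde{\mathcal E}^\dagger\subset W(\mathbf C^\flat)[1/p]$ of series that converge for some $|\cdot|_r$. The Fréchet completion $B^+$ of $A_{\inf}[1/p]$ embeds in $B^+_{\rm cris}$ and in every $B^I$. It contains $\mathcal O$ and $t/\mu$.

**(F2) Robba rings** ([Ke, §2]). Let $F\subset\mathbf C^\flat$ be finite separable over $k((\bar u))$, with group $G_F\subset G_\infty$. Let $\mathcal E_F/\mathcal E$ be the corresponding unramified extension, and put $\mathcal E_F^\dagger=\mathcal E_F\cap\widetilde{\mathcal E}^\dagger$. This field has residue field $F$. It is the bounded subring of a Robba ring $\mathcal R_F\subset\widetilde{\mathcal R}$, in a variable $z$ lifting a uniformizer $\bar z$ of $F$, over a finite unramified extension of $K_0$. We omit $F$ when $F=k((\bar u))$. For Galois $F$ we have $\mathcal R_F^{G_\infty}=\mathcal R$.

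There is $r_F>0$ with the following properties for $I\subset(0,r_F]$. The ring $\mathcal R_F^I$ of functions on the annulus $|z|\in\{|\bar z|^r:r\in I\}$ embeds isometrically in $B^I$. It contains $\mathcal O$, it has $du/dz$ as a unit, and $\varphi(\mathcal R_F^I)\subset\mathcal R_F^{I/p}$. For $F\subset F_1$ and $I$ close enough to $0$, we have $\mathcal R_F^I\subset\mathcal R_{F_1}^I$. Vector bundles on half-open annuli over these discretely valued fields are free.

**(F3) Slopes** ([Ke, Thm. 6.3.3]). A $\varphi$-module over $\mathcal R_F$ that becomes trivial over $\widetilde{\mathcal R}$ descends to an étale $\varphi$-module over $\mathcal E_F^\dagger$. Base change of étale $\varphi$-modules from $\widetilde{\mathcal E}^\dagger$ to $\widetilde{\mathcal R}$ is fully faithful.

**(F4) Cyclotomic overconvergence** ([CC], [Be, §§4–5]). Let $V_1$ be a representation of $G_{K_0}$. For $I$ close to $0$, let $\mathcal C^I$ be the closure of $K_0[\mu^{\pm1}]$ in $B^I$. There is a basis $\mathbf e$ of $V_1\otimes\widetilde{\mathcal E}^\dagger$ such that the following hold for all $I$ close enough to $0$.

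* $\mathbf e$ is a basis of $V_1\otimes B^I$, its $\mathcal C^I$-span $\mathcal N^I$ is Galois stable, and $\varphi(\mathbf e)$ is a basis of $\mathcal N^{I/p}$.
* There is a bounded $K_0$-linear operator $\nabla$ on $\mathcal N^I$ such that $g$ acts as $\exp(\log\chi(g)\,\nabla)$ whenever $\chi(g)$ is close enough to $1$.
* $\nabla$ commutes with $\varphi$ and with restriction. It satisfies the Leibniz rule for the derivation $\nabla=tq\,d/dq$ of $\mathcal C^I$.

**(F5) Comparison** ([BMS, Lemma 4.26], after a Frobenius twist). We have $\mathfrak M\otimes A_{\inf}[1/\mu_1]=T(\mathfrak M)\otimes A_{\inf}[1/\mu_1]$.

**(F6) Prismatic crystals.** Every stable lattice in a crystalline representation is the étale realization of a prismatic $F$-crystal on $\mathcal O_K$ [BS]. The same holds for semistable representations and the log prismatic site [DL1].

### Three consequences

First, $E$ is a unit multiple of $\mu/\mu_1$, and every unit of $A_{\inf}$ has the form $\varphi(b)/b$ with $b$ a unit. So there is a nonzero $\mathfrak t\in A_{\inf}[1/p]$ with $\varphi(\mathfrak t)=pE\,\mathfrak t/E(0)$. Then $\lambda\mathfrak t\in (B^+)^{\varphi=p}\cap\ker\theta=\mathbb Q_pt$. We normalize $\mathfrak t$ so that
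$$t=\lambda\mathfrak t .$$
In particular, $\lambda$ and $\mu_1$ are units in $B^+[1/t]$.

Second, suppose $s=p$, so that $h\in1+p\mathfrak S$. Passing to the limit in $u=\varphi^{-n}(u)^{p^n}\prod_{i=1}^n\varphi^{-i}(h)^{p^{i-1}}$ gives $u/[\bar u]\in1+pA_{\inf}$. Put $\ell=\log[\bar u]+\log(u/[\bar u])$. Then $B_{\rm st}$ is the polynomial ring $B_{\rm cris}[\ell]$, and
$$\varphi(\ell)=p\ell+\log h,\qquad g\ell=\ell+\ell_g,\qquad \ell_g=\log(gu/u)\in B^+ .$$
We embed $B_{\rm st}$ in $B_{\rm dR}$ using the branch $\log\pi=0$, so that $\ell\mapsto\log(u/\pi)$.

The third consequence is the following lemma.

**Lemma 2.1.** *Every $*$-representation has finite height. Every $G_\infty$-stable lattice in a finite height representation is $T(\mathfrak M)$ for some $\mathfrak M$.*

*Proof.* For the first claim, evaluate the crystal of (F6) on the prism $(\mathfrak S,(E))$, whose map to $A_{\inf}$ is $G_\infty$-invariant. If $s=p$, this is a log prism with chart $1\mapsto u$ and $\delta_{\log}(1)=(h-1)/p$. The map to $A_{\inf}$ respects log structures because $u/[\bar u]$ is a unit.

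For the second claim we follow [Ki, Lemma 2.1.15]. A stable lattice in $T(\mathfrak M_0)[1/p]$ corresponds to an étale $\mathcal O_{\mathcal E}$-lattice $M\subset\mathfrak M_0\otimes\mathcal E$. The finite module $\mathfrak M=\mathfrak M_0[1/p]\cap M$ is free, because $\mathfrak M/p\subset M/p$ has no $u$-torsion. It spans both $\mathfrak M_0[1/p]$ and $M$. Its Frobenius matrix therefore lies in $GL_d(\mathfrak S[1/pE])\cap GL_d(\mathcal O_{\mathcal E})=GL_d(\mathfrak S[1/E])$. ∎

## 3. Differentiating the Galois action

Let $\mathcal H_r$ be the completed fraction field of $B^{[r,r]}$, and put $\delta_g=gu-u$. Let $X$ be a finite-dimensional $\mathcal H_r$-space with a semilinear $G_K$-action. Call $x\in X$ *analytic* if there is a series $P_x(Z)=\sum x_nZ^n\in X[[Z]]$, of positive radius of convergence, such that
$$gx=P_x(\delta_g)\quad\text{for all $g$ in some open subgroup of }G_K.$$
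Since $G_\infty$ is not open, nonzero values of $\delta_g$ accumulate at $0$ as $g\to1$. So $P_x$ is unique. Define $\partial x=x_1$.

Power series algebra shows that the analytic elements of $\mathcal H_r$ form a field, that sums and tensor products of analytic vectors are analytic, and that $\partial$ satisfies the Leibniz rule.

**Lemma 3.1.** *Let $r$ be small.*

1. *For $r\le r_F$, the elements of $\mathcal R_F^{[r,r]}$ are analytic, and $\partial=d/du$ on them.*
2. *If $x$ is analytic and $\gamma\in G_\infty$, then $\gamma x$ is analytic and $\partial(\gamma x)=\gamma\,\partial x$.*
3. *If $x\in V\otimes\mathcal H_r$ is analytic, so is $\varphi x\in V\otimes\mathcal H_{r/p}$, and $\partial(\varphi x)=f'\varphi(\partial x)$.*
4. *If $x$ is analytic and $\partial x=0$, then an open subgroup fixes $x$.*

*Proof.* (1) If $g$ is close to $1$, it fixes the constant field of $\mathcal R_F$, and $\eta=gz-z$ satisfies $|\eta|_r<|z|_r$. For a Laurent series $a(z)$, the element $ga=a(z+\eta)$ is then given by its Taylor series in $\eta$. In particular $\delta_g=(du/dz)\eta+\cdots$. Invert this series and substitute.

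(2) We have $g\gamma x=\gamma\bigl(P_x(\delta_{\gamma^{-1}g\gamma})\bigr)$ and $\gamma\delta_{\gamma^{-1}g\gamma}=\delta_g$.

(3) Use $\varphi(\delta_g)=f(u+\delta_g)-f(u)=f'\delta_g+\cdots$.

(4) Fix $g$ in a small open subgroup, and let $\gamma\to1$ with $\delta_\gamma\neq0$. Since $\delta_{g\gamma}=\delta_g+g\delta_\gamma$, we have
$$P_x(\delta_g+g\delta_\gamma)-P_x(\delta_g)=g(\gamma x-x)=O(|\delta_\gamma|_r^2).$$
Thus $dP_x/dZ$ vanishes at every such $\delta_g$. So it is zero, and $P_x$ is constant. ∎

## 4. The connection

In §§4–6, $V$ is a $d$-dimensional representation of $G_K$ with $V|_{G_\infty}=T(\mathfrak M)[1/p]$. Fix a basis $\mathbf m$ of $\mathfrak M$, and write $\varphi(\mathbf m)=\mathbf mA$ with $A\in GL_d(\mathfrak S[1/E])$. By (F5), $\mathbf m$ is a basis of $V\otimes\widetilde{\mathcal E}^\dagger$, of $V\otimes B^+[1/t]$, and of $V\otimes B^+_{\rm dR}$.

**Proposition 4.1.** *There is $\Omega\in\lambda^{-1}M_d(\mathcal R)$ such that, for all small $r$, the basis $\mathbf m$ of $V\otimes\mathcal H_r$ is analytic and $\partial\mathbf m=\mathbf m\Omega$. Moreover,*
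$$\Omega A+A'=f'A\,\varphi(\Omega).\tag{4.1}$$

The idea is to replace $t$ in the cyclotomic theory by a nearby multiple of $\lambda$ that lives on a finite cover of an annulus in $u$. Approximating periods in this way goes back to [BC] and [GP].

*Proof.* Put $V_1={\rm Ind}_{G_K}^{G_{K_0}}V$, so that $V\subset V_1|_{G_K}$, and use the notation of (F4). Fix a rational $r_0>0$ so small that (F4) applies on $(0,r_0]$ and that $\mathfrak t$ and $E$ are units there. Put $I=[r_0/p,r_0]$ and $J=I\cap (I/p)=\{r_0/p\}$.

**Step 1: moving $t$.** Choose $\varepsilon>0$ with $\varepsilon\max(1,\|\nabla\|,|t|)\le p^{-2}$, for the norms on $\mathcal C$ and $\mathcal N$ over each of $I$, $I/p$ and $J$. Require also that the exponential formula of (F4) hold on these intervals when $|\chi(g)-1|\le\varepsilon$.

For $x\in B^I$ with $|x-1|_I\le\varepsilon$, and for $a$ in $\mathcal C^I$ or $\mathcal N^I$, put
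$$\Psi_x(a)=\sum_{i\ge0}\frac{(\log x)^i}{i!}\nabla^ia .$$
Use the same notation over $I/p$ and $J$. By the Leibniz rule, $\Psi_x:\mathcal C^I\to B^I$ is a continuous $K_0$-algebra map, and $\Psi_x:\mathcal N^I\to V_1\otimes B^I$ is semilinear over it. The family $\Psi_x(\mathbf e)$ is a basis of $V_1\otimes B^I$, because its matrix in $\mathbf e$ is at distance less than $1$ from the identity. The usual identities for exponential series give
$$\Psi_x(q)=q\exp((x-1)t),\qquad \Psi_{x_1}(a)=\sum_{i\ge0}\frac{\log(x_1/x)^i}{i!}\Psi_x(\nabla^ia),\tag{4.2}$$
$$\varphi\Psi_x(a)=\Psi_{\varphi x}(\varphi a),\qquad g\Psi_x(a)=\Psi_{\chi(g)g(x)}(a)\quad\text{if }|\chi(g)-1|\le\varepsilon.\tag{4.3}$$

**Step 2: choosing $x$.** For $r_0/p^n\le r_F$, put $\mathcal A_{F,n}=\varphi^{-n}(\mathcal R_F^{I/p^n})$. These are closed subrings of $B^I$ containing $\mathcal O$, and they form a directed family. Let $\mathcal A$ be their union.

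We claim that $\mathcal A$ is dense. Let $\bar a\in F^\times$ have a lift $a\in\mathcal E_F^\dagger$. There is $c<1$ with $|a/[\bar a]-1|_r\le c$ for all small $r$. Hence
$$\bigl|\varphi^{-n}(a^{p^n})/[\bar a]-1\bigr|_I=\bigl|(a/[\bar a])^{p^n}-1\bigr|_{I/p^n}\longrightarrow0 .$$
So the closure of $\mathcal A$ contains $[\bar a]$. By continuity it contains all Teichmüller representatives, which proves the claim.

It follows that an element $a\in\mathcal A$ that is invertible in $B^I$ is invertible in $\mathcal A$. Indeed, choose $b\in\mathcal A$ with $|1-ab|_I<1$ and sum a geometric series in some $\mathcal A_{F,n}$.

By density, choose $x$ with $|x-1|_I\le\varepsilon$ and $\mathfrak t_1:=x\mathfrak t\in\mathcal A$. Put
$$y=xt=\lambda\mathfrak t_1\in\mathcal A,\qquad q_1=\Psi_x(q).$$
Then $|q_1-1|_I<1$ and $\log q_1=y$. Choose $q_0\in\mathcal A$ with $|q_0/q_1-1|_I\le p^{-2}$. Then $q_1=q_0\exp(y-\log q_0)\in\mathcal A$.

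The elements $\mathfrak t_1$, $E$ and $q_1-1=\Psi_x(\mu)$ are units of $B^I$. Fix $F$ and $n$ such that they are units of $\mathcal A_{F,n}$. By continuity, $\Psi_x(\mathcal C^I)\subset\mathcal A_{F,n}$.

**Step 3: analytic bases.** For $j\ge n$ put $I_j=I/p^j$, $y_j=\varphi^j(y)$ and $\mathbf b_j=\varphi^j\Psi_x(\mathbf e)$. Then $\mathbf b_j$ is a basis of $V_1\otimes B^{I_j}$. Let $\mathcal D_j$ be its $\mathcal R_F^{I_j}$-span. Since $\chi(g)g(x)/x=gy/y$, formulas (4.2) and (4.3) give
$$g\mathbf b_j=\sum_{i\ge0}\frac{\log(gy_j/y_j)^i}{i!}\,\varphi^j\Psi_x(\nabla^i\mathbf e)\qquad\text{if }|\chi(g)-1|\le\varepsilon.\tag{4.4}$$
The vectors $\varphi^j\Psi_x(\nabla^i\mathbf e)$ lie in $\mathcal D_j$, and their norms grow at most geometrically in $i$. The element $y_j$ is analytic by Lemma 3.1(1). Hence $\mathbf b_j$ is analytic at every $r\in I_j$, with
$$\partial\mathbf b_j=(\partial y_j/y_j)\,\varphi^j\Psi_x(\nabla\mathbf e).$$
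Now $y_j$ is a unit multiple of $\varphi^j(\lambda)$ in $\mathcal R_F^{I_j}$, and $\varphi^j(\lambda)$ divides $\lambda$. Therefore $\lambda\partial\mathcal D_j\subset\mathcal D_j$.

**Step 4: gluing.** Work over $J$, and put $\mathcal A^J=\varphi^{-n}(\mathcal R_F^{J/p^n})$. This closed ring contains $\Psi_x(\mathcal C^J)$ and the element
$$\varphi(x)/x=E(0)\,\varphi(\mathfrak t_1)/(pE\,\mathfrak t_1).$$
So it contains $\log(\varphi(x)/x)$, and by (4.2) it contains $\Psi_{\varphi x}(\mathcal C^J)$. Applying (4.2) in both directions shows that $\Psi_x(\mathcal N^J)$ and $\Psi_{\varphi x}(\mathcal N^J)$ have the same $\mathcal A^J$-span. Both $\Psi_x(\mathbf e)$ and $\Psi_{\varphi x}(\varphi\mathbf e)=\varphi\Psi_x(\mathbf e)$ are bases of this span.

Applying $\varphi^j$, we see that $\mathcal D_j$ and $\mathcal D_{j+1}$ agree on the circle corresponding to $I_j\cap I_{j+1}$. They glue to a vector bundle on a half-open annulus, which is free. Since $\varphi(\mathbf b_j)=\mathbf b_{j+1}$, we obtain a $\varphi$-module $\mathcal D$ over $\mathcal R_F$ with
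$$\mathcal D\otimes\widetilde{\mathcal R}=V_1\otimes\widetilde{\mathcal R}.$$
Each element of $\mathcal D$ is analytic at all small $r$. The derivatives computed on $I_j$ and $I_{j+1}$ agree on the overlap, by uniqueness of $\partial$. Hence $\lambda\partial\mathcal D\subset\mathcal D$.

By (4.4), an open subgroup of $G_F$ fixes $\mathcal D$ pointwise. After enlarging $F$ and extending scalars, we may assume that $F$ is Galois and that $G_F$ fixes $\mathcal D$.

**Step 5: comparison with $\mathfrak M$.** By (F3), $\mathcal D$ has an étale model $\mathcal D^\dagger$ over $\mathcal E_F^\dagger$, and $\mathcal D^\dagger\otimes\widetilde{\mathcal E}^\dagger=V_1\otimes\widetilde{\mathcal E}^\dagger$. Étale $\varphi$-modules become trivial over $\widehat{\mathcal E^{\rm ur}}$. So $\mathcal D^\dagger\otimes\widehat{\mathcal E^{\rm ur}}=V_1\otimes\widehat{\mathcal E^{\rm ur}}$, and $\mathbf m$ lies in this space. The coordinates of $\mathbf m$ in a basis of $\mathcal D^\dagger$ therefore lie in
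$$(\widehat{\mathcal E^{\rm ur}})^{G_F}\cap\widetilde{\mathcal E}^\dagger=\mathcal E_F^\dagger .$$
Thus $\mathbf m$ is part of a basis of $\mathcal D^\dagger$. So it is analytic, and $\lambda\partial\mathbf m$ lies in $\mathcal D$.

Also, $\partial\mathbf m$ lies in the closed $G_K$-stable subspace $V\otimes\mathcal H_r$, which is spanned by $\mathbf m$. Hence $\partial\mathbf m=\mathbf m\Omega$ with $\lambda\Omega\in M_d(\mathcal R_F)$. By Lemma 3.1(2), $\Omega$ is $G_\infty$-invariant, so $\lambda\Omega\in M_d(\mathcal R)$. Finally, (4.1) is Lemma 3.1(3) applied to $\varphi(\mathbf m)=\mathbf mA$. ∎

## 5. Poles and horizontal sections

Let $\mathbb D$ be the open unit disc over $K_0$; points will mean closed points. The endomorphism $\varphi$ defines a finite flat surjection $\phi:\mathbb D\to\mathbb D$ of degree $p$, semilinear over $K_0$. It satisfies
$$|\phi(x)|=|f(x)|\le|x|\max(|x|,1/p).\tag{5.1}$$
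So $0$ is the only periodic point. For $x\neq0$, the sets $\phi^{-n}(x)$ tend uniformly to the boundary.

In this section $|\cdot|_\tau$ is the Gauss norm of radius $\tau<1$. Iterating $\tau\mapsto|f|_\tau$ gives a sequence tending to $0$.

Let $x_E$ be the point $E=0$. The zero set of $\lambda$ is $Z=\bigcup_{n\ge0}\phi^{-n}(x_E)$, and $0\notin Z$. Put $\mathbb D^*=\mathbb D$ if $s<p$, and $\mathbb D^*=\mathbb D\setminus\{0\}$ if $s=p$. In both cases $\phi^{-1}(\mathbb D^*)=\mathbb D^*$.

**Lemma 5.1.** *$\Omega$ extends meromorphically to $\mathbb D^*$, and (4.1) holds there.*

*Proof.* Suppose $\Omega$ is meromorphic on $U_\tau=\{\tau\le|u|<1\}$, with $\tau\in p^{\mathbb Q}$, and put $\tau_1=|f|_\tau$. Then $\phi^{-1}(U_{\tau_1})\subset U_\tau$. So
$$R=(f')^{-1}A^{-1}(\Omega A+A')$$
is meromorphic on $\phi^{-1}(U_{\tau_1})$. Near the boundary, $R=\varphi(\Omega)$. Therefore $p^{-1}{\rm Tr}_\phi(R)$ is a meromorphic continuation of $\Omega$ to $U_{\tau_1}$.

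By iteration, $\Omega$ extends to $\mathbb D\setminus\{0\}$. Equation (4.1) holds on the connected space $\mathbb D\setminus\phi^{-1}(0)$ by analytic continuation.

If $s<p$, choose a zero $x\neq0$ of $f$. The function $R$ is meromorphic at $x$. So for large $n$, the function $\varphi(u^n\Omega)=f^nR$ is holomorphic and bounded on a punctured neighbourhood of $x$. The image of that neighbourhood contains a punctured neighbourhood of $0$. Hence $u^n\Omega$ extends holomorphically across $0$. ∎

The next lemma is where non-exceptionality enters.

**Lemma 5.2.** *If $(f,E)$ is not exceptional, every pole of $\Omega$ in $\mathbb D^*$ lies in $Z$.*

*Proof.* Let $\Sigma$ be the set of poles in $\mathbb D^*\setminus Z$. By Proposition 4.1, $\Sigma$ stays away from the boundary.

In characteristic zero, a meromorphic 1-form has a pole at $\phi(x)$ if and only if its pullback has a pole at $x$. The pullback of $\Omega\,du$ is $f'\varphi(\Omega)\,du$, and $A$ is holomorphic and invertible away from $x_E$. So (4.1) gives
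$$x\in\Sigma\iff\phi(x)\in\Sigma\qquad\text{for }x\in\mathbb D^*,\ x\ne x_E.\tag{5.2}$$
In particular $\phi(\Sigma)\subset\Sigma$.

*Claim: if $x\in\Sigma$ and $x\neq0$, then $\phi^{-j}(x)=\{x_E\}$ for some $j\ge1$.*

By (5.2), an infinite chain of successive preimages of $x$ that avoids $x_E$ would stay in $\Sigma$. It would also tend to the boundary, which is impossible. So every such chain meets $x_E$. As $x$ is not periodic, there is only one $j$ with $\phi^j(x_E)=x$. Every point of $\phi^{-j}(x)$ lies on such a chain, and the claim follows.

Suppose $0\in\Sigma$. Then $s<p$, so $h$ has zeros. By (5.2), each zero $x$ of $h$ equals $x_E$ or lies in $\Sigma$. So $\phi^{-j}(x)=\{x_E\}$ for some $j\ge0$. Now $x$ is the last nonzero point in the forward orbit of $x_E$, so $x$ and $j$ are unique. Hence $x_E$ is the only zero of $\varphi^j(h)$. Since $p\nmid\varphi^j(h)$, Weierstrass preparation gives $\varphi^j(h)\in E^a\mathfrak S^\times$. This is excluded, so $0\notin\Sigma$.

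Now suppose $x\in\Sigma$. The points $x_n=\phi^n(x)$ lie in $\Sigma$, so they are nonzero and distinct. The claim applied to $x_{n+1}$, together with the surjectivity of $\phi$, gives $\phi^{-1}(x_{n+1})=\{x_n\}$. Since $f'$ has finitely many zeros, $\phi$ is unramified at $x_n$ for large $n$. Then $\deg x_n=p\deg x_{n+1}$ for all large $n$, which is impossible. ∎

From here to the end of §6, assume that $(f,E)$ is not exceptional. When $s<p$, put $N=0$ and omit all terms involving $\ell$, $\ell_g$ or $\log h$. When $s=p$, put $\ell'=1/u$.

**Proposition 5.3.** *There are $Y\in GL_d(\mathcal O[1/\lambda])$ and a nilpotent $N\in M_d(K_0)$ such that $\hat Y=Y\exp(-N\ell)$ satisfies $\hat Y'+\Omega\hat Y=0$. Moreover,*
$$Y=A\,\varphi(Y)\,U\qquad\text{for some }U\in GL_d(\mathfrak S[1/p]).\tag{5.3}$$

*Proof.* If $s<p$, then $\Omega$ is holomorphic at $0$ by Lemma 5.2.

Suppose $s=p$, and fix $\tau<|\pi|$. By Lemma 5.2, $u\Omega$ is holomorphic on $0<|u|\le\tau$. We have $uf'/f=p+uh'/h\in p\,\mathfrak S^\times$, and (4.1) reads
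$$\varphi(u\Omega)=(uf'/f)^{-1}A^{-1}(u\Omega A+uA').$$
So there is $c\ge1$ with $|u\Omega|_{\tau_1^p}\le c\max(1,|u\Omega|_{\tau_1})$ for all $\tau_1\le\tau$. Thus $|u\Omega|_{\tau^{p^n}}=O(c^n)$. A nonzero Laurent coefficient of negative degree would force growth at least of order $\tau^{-p^n}$. Hence $u\Omega$ is holomorphic at $0$. Its value $N$ there satisfies $NA(0)=pA(0)\sigma(N)$. Comparing characteristic polynomials shows that $N$ is nilpotent.

In both cases write $u\Omega=N+\sum_{i\ge1}\Omega_iu^i$. Define $Y=\sum Y_nu^n$ by $Y_0=1$ and
$$(n+{\rm ad}\,N)Y_n=-\sum_{i=1}^n\Omega_iY_{n-i}.$$
Then $\hat Y'+\Omega\hat Y=0$. For a suitable $c\geq 1$ we have $\|(n+{\rm ad}\,N)^{-1}\|\le c|n|^{-2d}$ and $\|\Omega_i\|\le c^i$. Induction gives $\|Y_n\|\le c^{2n}|n!|^{-2d}$. So $Y$ and $Y^{-1}$ converge near $0$.

We finish with Dwork's trick. By (4.1), $A\varphi(\hat Y)$ is another fundamental solution over $K_0((u))[\ell]$, whose ring of constants is $K_0$. So $A\varphi(\hat Y)=\hat Y\Phi$ with $\Phi\in GL_d(K_0)$. Taking the constant term in $\ell$ gives (5.3), with $U=\exp(-\sigma(N)\log h)\Phi^{-1}$.

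Choose $a$ with $E^aA^{\pm1}\in M_d(\mathfrak S)$. Then
$$\lambda^aY=(E/E(0))^aA\,\varphi(\lambda^aY)\,U.$$
So if $\lambda^aY$ converges on the closed disc of radius $|f|_\tau$, it converges on that of radius $\tau$. Hence $\lambda^aY\in M_d(\mathcal O)$. The same argument applies to $\lambda^aY^{-1}$. ∎

## 6. Potential semistability

Put $\mathbf v=\mathbf m\hat Y$. This is a basis of $V\otimes B^+[1/t][\ell]$, hence of $V\otimes B_{\rm st}$. Let $D$ be its $K_0$-span, and let $\rho$ be the action of $G_K$ on $V$.

**Proposition 6.1.**

1. *The stabilizer of $\mathbf v$ is $G_L$ for a finite subextension $L$ of $K_\infty/K$. The restriction $V|_{G_L}$ is a $*$-representation, and $D=(V\otimes B_{\rm st})^{G_L}$.*
2. *There is a $*$-representation $\rho_0$ of $G_K$ on $V$ that agrees with $\rho$ on $G_L$ and whose diagonal action fixes $\mathbf v$.*
3. *Write $g\mathbf v=\mathbf v\beta_g$ for the action defined by $\rho$. Let $K'/K$ be unramified and Galois, and put $K_0'=K'\cap K_0^{\rm ur}$. Then all $\beta_g$ lie in $GL_d(K_0')$ if and only if $L\subset L(K')$. This holds for $K'=K^{\rm ur}$.*
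4. *$\mathfrak M$ has height $\le w$ if and only if $V^\vee$ has Hodge–Tate weights in $[0,w]$.*

*Proof.* (1) Embed $B^+[1/t][\ell]$ in the polynomial ring $\mathcal H_r[\ell]$ for a small $r$. The polynomials of degree at most $d$ form a finite-dimensional $G_K$-stable space. Since $g\ell=\ell+\log(1+\delta_g/u)$, the element $\ell$ is analytic and $\partial\ell=1/u$. By Propositions 4.1 and 5.3, $\mathbf v$ is analytic and
$$\partial\mathbf v=\mathbf m(\Omega\hat Y+\hat Y')=0.$$
By Lemma 3.1(4) its stabilizer is open, and it contains $G_\infty$ by construction. Since $L/K_0$ is totally ramified, the remaining assertions follow. If $s<p$, then $\mathbf v$ already lies in $V\otimes B_{\rm cris}$.

(2) As in [Oz1, §3.3], we descend the filtration. In $B_{\rm dR}$, the matrix $\hat Y$ has entries in $K((u-\pi))$, and $u-\pi$ is a uniformizer of $B^+_{\rm dR}$. Also $\mathbf m$ is a basis of $V\otimes B^+_{\rm dR}$. For $a\in L^d$ we therefore have
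$$\mathbf va\in{\rm Fil}^i\iff \hat Ya\in(u-\pi)^iL[[u-\pi]]^d .$$
These are linear conditions with coefficients in $K$. So the filtration of $D\otimes_{K_0} L$ comes from a filtration of $D_K=D\otimes_{K_0}K$. It follows that
$$V=(D\otimes B_{\rm st})^{\varphi=1,\ N_{\rm st}=0}\cap{\rm Fil}^0(D_K\otimes_KB_{\rm dR})$$
is stable under $1\otimes g$ for all $g\in G_K$. Here $N_{\rm st}$ is the monodromy operator.

Call this action $\rho_0$. It agrees with $\rho$ on $G_L$, so it is continuous. Its diagonal action on $V\otimes B_{\rm st}=D\otimes B_{\rm st}$ fixes the basis $\mathbf v$. So it is a $*$-representation.

(3) An open subgroup fixes both $\mathbf v$ and $g\mathbf v$. Hence $\beta_g\in GL_d(K_0^{\rm ur})$.

If all $\beta_g$ lie in $GL_d(K_0')$, then $D\otimes K_0'$ is $G_K$-stable. So its pointwise stabilizer $G_{LK'}$ is normal. Conversely, if $G_{LK'}$ is normal, it fixes $g\mathbf v$ and hence $\beta_g$. Since $L/K$ is totally ramified, this gives $\beta_g\in GL_d(K_0')$.

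(4) By (5.3), $\varphi(\mathbf m)=\mathbf v\exp(N\ell)\,U^{-1}\varphi(Y)^{-1}$. The matrix on the right is in $GL_d(B^+_{\rm dR})$, because $\varphi(\lambda)(\pi)\ne0$. So $A$ gives the position of the lattice $D\otimes B^+_{\rm dR}$ relative to $V\otimes B^+_{\rm dR}$. As $\mathfrak S[1/E]\cap B^+_{\rm dR}=\mathfrak S$, height $\le w$ means
$$t^w(V\otimes B^+_{\rm dR})\subset D\otimes B^+_{\rm dR}\subset V\otimes B^+_{\rm dR}.$$
This is the stated condition on weights. ∎

## 7. Proof of Theorem A

Proposition 6.1 gives (1)⇒(2), and (2)⇒(3) is standard. We prove (1)⇒(4), and then show that (3) and (4) both fail in the exceptional case.

### Non-exceptional implies that Δ is finite

Let $\breve K$ be the completion of $K^{\rm ur}$, and put $\breve K_n=K_n\breve K$. Replacing $W$ by $W(\bar k)$ does not affect exceptionality. The group $\Delta={\rm Gal}(L^\natural\breve K/\breve K)$ is a pro-$p$ group. We first bound its rank.

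Let $\mathfrak d$ denote the valuation of the different, normalized by $v(p)=1$. Since $p\mid f'$, we have $\mathfrak d(\breve K_n/\breve K)\ge n$. A totally ramified extension $M_1/M$ of degree $p^i$ has different exponent at most $p^i-1+v_{M_1}(p^i)$ [Se, III §6]. Hence $\mathfrak d(M_1/M)\le i+1$.

Suppose $\breve K\subset M\subset M_1\subset\breve K_n$, with $G={\rm Gal}(M_1/M)\simeq(\mathbb Z/p)^j$. Transitivity of the different and the two bounds above give $\mathfrak d(M_1/M)\ge j-2$.

Let $e_M=v_M(p)$. The bound on the different exponent shows that a cyclic degree $p$ extension of $M$ has ramification break at most $pe_M/(p-1)\le2e_M$. The upper numbering is compatible with quotients, so $G^v=1$ for $v>2e_M$. Therefore
$$\mathfrak d(M_1/M)=e_M^{-1}\int_{-1}^\infty\bigl(1-|G^v|^{-1}\bigr)\,dv\le3 .$$
Thus $j\le5$, and every open subgroup of $\Delta$ is topologically generated by five elements.

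A pro-$p$ group of finite rank has a faithful continuous representation on a finite free $\mathbb Z_p$-module $T$ [DDMS, Thm. 7.19]. View $T$ as a representation of $G_{\breve K}$. It is trivial over $K_\infty\breve K$, so it has height $0$. By Proposition 6.1 over $\breve K$, it becomes semistable over a finite extension, with all Hodge–Tate weights zero. A semistable representation with all weights zero is unramified. So $\Delta$ is finite.

### The exceptional case

Suppose $H=\varphi^j(h)\in E^a\mathfrak S^\times$ with $a\ge1$. Then $1\le s<p$. Put $u_j=\varphi^j(u)$, so that $\varphi(u_j)=u_j^sH$. For $g\in G_K$ put
$$\omega_g=g(u_j)/u_j\in W(\mathbf C^\flat)^\times,\qquad \eta_g=g(H)/H\in A_{\inf}^\times .$$
Then $\varphi(\omega_g)=\omega_g^s\eta_g$.

We claim that $\omega_g\in A_{\inf}^\times$. Modulo $p$ we have $\bar\omega_g^{\,p-s}=\bar\eta_g$, so $\bar\omega_g$ is a unit of $\mathcal O_{\mathbf C}^\flat$. Suppose $\omega_g=b(1+p^nx)$ with $b\in A_{\inf}^\times$ and $n\ge1$. The equation modulo $p^{n+1}$ gives $\bar x^p-s\bar x\in\mathcal O_{\mathbf C}^\flat$, so $\bar x\in\mathcal O_{\mathbf C}^\flat$. The claim follows by induction and completeness.

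Let $\nu:A_{\inf}\to W(\bar k)$ be the projection. We have $\nu(u)=0$, since $\nu(u)\in pW(\bar k)$ and $\sigma\nu(u)=f(\nu u)$. Hence $\nu(gH)=H(0)\neq0$ and $\nu(\eta_g)=1$.

Use the logarithm on $\mathbf C^\times$ that kills $p$ and the Teichmüller representatives, and put $\alpha(g)=\log\nu(\omega_g)$. This is a continuous cocycle, zero on $G_\infty$. It takes values in the one-dimensional unramified representation
$$P=\{x\in W(\bar k)[1/p]:\sigma x=sx\}.$$

We compute its class in $H^1(G_K,\mathbf C)$. The element $\theta(u_j)$ lies in $K^\times$, because $\phi^j(x_E)$ is a zero of $h$. For $n\ge1$, the element $\theta\varphi^n(H)$ also lies in $K^\times$, by (5.1). So $\theta(\omega_g)=1$ and $\theta\varphi^n(\eta_g)=1$ for $n\ge1$. By induction,
$$\log\theta\varphi^n(\omega_g)=s^{n-1}\log\theta(\eta_g)\qquad(n\ge1).$$
For every $x\in A_{\inf}$ we have $\theta\varphi^n(x)-\sigma^n\nu(x)\to0$, as one sees from the Teichmüller expansion of $x-\nu(x)$. Hence $s^{n-1}\bigl(\log\theta(\eta_g)-s\alpha(g)\bigr)\to0$. As $s$ is a $p$-adic unit, $s\alpha(g)=\log\theta(\eta_g)$.

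Write $H=t^ab$ with $b\in(B^+_{\rm dR})^\times$. We obtain
$$s\,\alpha(g)=a\log\chi(g)+(g-1)\log\theta(b).$$
By Tate [Ta], $\log\chi$ is nonzero in $H^1(G_K,\mathbf C)$.

Let $0\to P\to V\to\mathbb Q_p\to0$ be the extension defined by $\alpha$. Then $V\otimes\mathbf C$ is a nonsplit extension of $\mathbf C$ by $\mathbf C$, so $V$ is not Hodge–Tate. But $V|_{G_\infty}=P\oplus\mathbb Q_p$ comes from a Kisin module of height $0$. So (3) fails.

In particular $V$ is ramified, so $\alpha|_{I_K}$ is a homomorphism with infinite image. Its kernel $I_0$ is normal in $G_K$ and contains $I_K\cap G_\infty$. The fixed field $M$ of $I_0G_\infty$ is an infinite subextension of $K_\infty/K$. The field $MK^{\rm ur}$ is the fixed field of $I_0$, so it is Galois over $K$. Thus (4) fails. ∎

## 8. Proofs of Theorems B and C and Corollary D

### Proof of Theorem B

Part (1) follows from Proposition 6.1(2) and (3), and from Lemma 2.1.

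For part (2), the functor respects tensor products. Its values have finite height because $\kappa$ is trivial on $G_\infty$.

Let $(V,\rho)$ have finite height, and put $c(g)=\rho(g)\rho_0(g)^{-1}$. In the basis $\mathbf v$, the operator $c(g)\otimes1$ has matrix $\beta_g$. The cocycle $\beta$ is trivial on $G_{L^\natural}$, and it is a homomorphism on $I_K$. So $c=\bar c\circ\kappa$ for a homomorphism $\bar c:\Delta\to GL(V)$.

For $i\in I_K$, the operator $\rho_0(g)c(i)\rho_0(g)^{-1}$ has matrix $g(\beta_i)$. This equals $\beta_i$ if $g\in I_K$, and $\beta_{gig^{-1}}$ if $g\in G_\infty$. Since $G_K=I_KG_\infty$, the pair $(\bar c,\rho_0)$ is a representation of $\Delta\rtimes G_K$. Its pullback is $\rho$.

For full faithfulness, a map between two pullbacks commutes with the restrictions of the actions $\rho_0$ to $G_{L^\natural}$. Restriction of semistable representations to a finite totally ramified extension is fully faithful [Oz1, §2]. So the map commutes with $\rho_0$. It then commutes with $\bar c$, since $\kappa$ is surjective. ∎

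### Proof of Theorem C

Let $T=T(\mathfrak M)$ be a $G_K$-stable lattice in a finite height representation $V$. By (F5), $g\mathbf m=\mathbf mQ_g$ with $Q_g\in GL_d(A_{\inf}[1/\mu_1])$. We have $Q_g=\hat Y\beta_g\,g(\hat Y)^{-1}$. Taking the constant term in $\ell$ gives
$$Q_g=Y\,\beta_g\exp(N\ell_g)\,g(Y)^{-1}.\tag{8.1}$$

The basis $1\otimes\mathbf m$ of $\varphi^*\mathfrak M$ is identified with $\varphi(\mathbf m)$. So the action on $T$ makes $\mathfrak M$ a weak module over $\mathcal B$ exactly when all $\varphi(Q_g)$ have entries in $\mathcal B\cap A_{\inf}$. The other axioms are automatic for the diagonal action on $T\otimes W(\mathbf C^\flat)$.

An element of $A_{\inf}$ killed by all $\theta\varphi^n$, $n\ge0$, is divisible by $\mu$ [Fo, Prop. 5.1.3]. Hence $A_{\inf}[1/\mu]\cap B^+_{\rm cris}=A_{\inf}$. So the condition is just that $\varphi(Q_g)\in M_d(\mathcal B)$ for all $g$.

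After applying $\varphi$ to (8.1), every factor except possibly $\sigma(\beta_g)$ lies in $GL_d(\mathcal B)$. The ring $\mathcal B\cap K_0^{\rm ur}$ is a Galois extension of $K_0$, and it is the field $K_0'$ of Proposition 6.1(3). So the condition says that all $\beta_g$ lie in $GL_d(K_0')$, that is, $L\subset L(K')$.

*Essential image.* If $T$ comes from a weak module, then $L\subset L(K')$, and Proposition 6.1(2) gives the required extension.

Conversely, suppose $V|_{G_{L(K')}}$ extends to a $*$-representation. By Lemma 2.1, any stable lattice in $V$ is some $T(\mathfrak M)$. The representation $V$ is semistable over $L$ and over $L(K')$, and the compositum of these fields is totally ramified over $K$. By dimension, $D_{\rm st}(V)$ is the same $K_0$-space over all three fields. So $G_{L(K')}$ fixes $\mathbf v$, and $L\subset L(K')$.

*Full faithfulness.* Take a $G_K$-map $T(\mathfrak M_1)\to T(\mathfrak M_2)$, and let $X$ be its matrix in bases $\mathbf m_1,\mathbf m_2$. We must show that $X$ has entries in $\mathfrak S$. By Fontaine's equivalence and (F5), its entries lie in $\mathcal O_{\mathcal E}\cap\mathcal E^\dagger$, and $XA_1=A_2\varphi(X)$.

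The map sends $D_1$ to $D_2$, since these spaces are $D_{\rm st}$ over $L^\natural$. Let $X_0$ be its matrix there. Taking constant terms in $\ell$ gives $X=Y_2X_0Y_1^{-1}$, which has entries in $\mathcal O[1/\lambda]$.

No iterated preimage of a point of $Z$ equals $x_E$. So by the Frobenius equation, a pole of $X$ at a point of $Z$ would give poles at all its iterated preimages. These approach the boundary, where $X$ is holomorphic. Hence $X$ has no poles. Its entries lie in $\mathcal O$ and have integral coefficients, so they lie in $\mathfrak S$.

The assertion on heights is Proposition 6.1(4). ∎

### Proof of Corollary D

Suppose $\Delta\ne1$. Then $K_\infty\breve K$ contains a cyclic degree $p$ extension $M$ of $\breve K$. If $n$ is minimal with $M\subset\breve K_n$, then $\breve K_n=M\breve K_{n-1}$ is cyclic of degree $p$ over $\breve K_{n-1}$. Its different exponent is therefore divisible by $p-1$.

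But this exponent is
$$v_{K_n}(f'(\pi_n))=ep^n+s-1\equiv e+s-1\pmod{p-1},$$
a contradiction. So $L^\natural=K$. By Theorem A the pair $(f,E)$ is not exceptional, and Theorems B and C give the result. ∎

### The case f = uᵖ

Let $K'/K$ be unramified and Galois, and suppose $K'$ contains exactly $p^b$ roots of unity of $p$-power order. We show that $L(K')=K_b$. Write $K_n'=K_nK'$.

First, no $K_n'$ contains additional $p$-power roots of unity. Otherwise there would be such a root $\zeta\in K_i'\setminus K_{i-1}'$ with $\zeta^p\in K'$. It has degree $p$ over $K'_{i-1}$, so $\zeta^p\ne1$ and $\mu_p\subset K'$. By Kummer theory, the uniformizer $\pi_{i-1}$ is then a root of unity times a $p$-th power in $K_{i-1}'$. This is impossible.

Now let $K\subset L\subset K_n$, and put $c=[K_n:L]$. The norm of $\pi_n$ to $L$ is $\pi_n^c$ times a $p$-power root of unity in $K_n$. By the previous paragraph with $K'=K$, this root lies in $K$. So $\pi_n^c\in L$, and by degree $L=K_i$ for some $i$. Finally, $K_i'/K$ is Galois if and only if $\mu_{p^i}\subset K_i'$, that is, $i\le b$.

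Thus $L(K)=K_{m_0}$, $L^\natural=K_m$ and $\Delta=\mu_{p^m}$. Liu's ring satisfies $\nu(\mathcal R_K)=K_0$, so its field $K'$ in Theorem C is $K$. This recovers the theorems of Ozeki and Gao.

## References

* [Be] L. Berger, *Représentations p-adiques et équations différentielles*, Invent. Math. 148 (2002).
* [BC] L. Berger, P. Colmez, *Théorie de Sen et vecteurs localement analytiques*, Ann. Sci. ENS 49 (2016).
* [BMS] B. Bhatt, M. Morrow, P. Scholze, *Integral p-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).
* [BS] B. Bhatt, P. Scholze, *Prismatic F-crystals and crystalline Galois representations*, Camb. J. Math. 11 (2023).
* [Ca] X. Caruso, *Représentations galoisiennes p-adiques et (φ,τ)-modules*, Duke Math. J. 162 (2013).
* [CC] F. Cherbonnier, P. Colmez, *Représentations p-adiques surconvergentes*, Invent. Math. 133 (1998).
* [CL] B. Cais, T. Liu, *On F-crystalline representations*, Doc. Math. 21 (2016).
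* [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge, 1999.
* [DL1] H. Du, T. Liu, *A prismatic approach to (φ,Ĝ)-modules and F-crystals*, arXiv:2107.12240.
* [DL2] H. Du, T. Liu, *A new method for overconvergence of (φ,Γ)-modules*, arXiv:2211.14712.
* [FF] L. Fargues, J.-M. Fontaine, *Courbes et fibrés vectoriels en théorie de Hodge p-adique*, Astérisque 406 (2018).
* [Fo] J.-M. Fontaine, *Le corps des périodes p-adiques*, Astérisque 223 (1994).
* [Ga] H. Gao, *Breuil–Kisin modules and integral p-adic Hodge theory*, J. Eur. Math. Soc. 25 (2023); arXiv:1905.08555.
* [GP] H. Gao, L. Poyeton, *Locally analytic vectors and overconvergent (φ,τ)-modules*, arXiv:1804.08106.
* [Ke] K. Kedlaya, *Slope filtrations revisited*, Doc. Math. 10 (2005).
* [Ki] M. Kisin, *Crystalline representations and F-crystals*, Progr. Math. 253 (2006).
* [Li] T. Liu, *A note on lattices in semi-stable representations*, Math. Ann. 346 (2010).
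* [Mo] K. Mondal, *Potential semistability of finite height Galois representations: relative case*, arXiv:2606.26043.
* [Oz1] Y. Ozeki, *Lattices in potentially semi-stable representations and weak (φ,Ĝ)-modules*, arXiv, February 2015.
* [Oz2] Y. Ozeki, *Lattices in crystalline representations and Kisin modules associated with iterate extensions*, arXiv:1609.04490.
* [Se] J.-P. Serre, *Local Fields*, Springer, 1979.
* [Ta] J. Tate, *p-divisible groups*, Proc. Conf. Local Fields (Driebergen), Springer, 1967.
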